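\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[The diameter of axial transportation polytopes]{A Short Proof of the Diameter Bound\\ for Axial Transportation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of De~Loera, Kim, Onn, and Santos that every $p\times q\times s$ axial transportation polytope has diameter at most $2(p+q+s-3)^2$. We write the table as a matrix in two ways and sort the matrix each time, using nothing beyond the ratio test of the simplex method. A small change in the sorting rule improves the bound to $O(n\log n)$, where $n=p+q+s$.
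\end{abstract}

\maketitle

\section{Introduction}

Fix non-negative vectors $u\in\R^p$, $v\in\R^q$, and $w\in\R^s$ with equal sums. The \emph{$3$-way axial transportation polytope} $P$ with these $1$-marginals consists of the non-negative $p\times q\times s$ tables $x$ such that
\[
\sum_{j,k}x_{i,j,k}=u_i,\qquad \sum_{i,k}x_{i,j,k}=v_j,\qquad \sum_{i,j}x_{i,j,k}=w_k
\]
for all $i$, $j$, and $k$. Its \emph{diameter} is the largest distance between two vertices in its graph. After permuting the indices we may assume that $p\geq q\geq s$, and we write
\[
r=p+q+s-2 .
\]

De~Loera, Kim, Onn, and Santos (see Theorem~1.1 in~\cite{DKOS}) bounded the diameter of $P$ by $2(p+q+s-3)^2$. This is also the main diameter theorem of Kim's dissertation (see~\cite{Kim}), where Chapter~3 states it in the slightly weaker form $2(p+q+s-2)^2$. We prove a statement that contains both forms:

\begin{theorem}\label{theorem:quadratic}
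The diameter of $P$ is at most $2r(q+s-2)$. In particular, it is at most $2(p+q+s-3)^2$.
\end{theorem}

Linear bounds are known for classical $2$-way transportation polytopes. The first is due to Brightwell, van den Heuvel, and Stougie (see~\cite{BHS}), and Borgwardt, De~Loera, and Finhold (see~\cite{BDF}) later reached the Hirsch bound. De~Loera and Kim (see~\cite{DK}) ask for a linear bound in the $3$-way axial case, where we know of no earlier improvement or simplification of~\cite{DKOS}. One more paragraph of argument brings our method within a logarithmic factor of such a bound:

\begin{theorem}\label{theorem:log}
The diameter of $P$ is at most $4r\left(\lceil\log_2 q\rceil+\lceil\log_2 s\rceil\right)$.
\end{theorem}

Like the original proof (see~\cite{DKOS} or Section~3.6 of~\cite{Kim}), ours joins every vertex to the northwest corner vertex and uses linear relations among four entries of the table. The original proof perturbs the marginals and then builds the target one entry at a time. At each stage it divides the entries near the current corner into six classes and treats four cases, the hardest of which requires a walk around a $2$-face with up to eight sides. These cases arise from handling the three indices together. We move one index at a time, so that a single kind of move suffices. The marginals need not be generic.

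Several ideas come from elsewhere. Our move is an uncrossing step in which we cannot choose which of the two crossing objects disappears. Hurkens, Lov\'asz, Schrijver, and Tardos (see~\cite{HLST}, and the account in~\cite{Hirai}) studied such steps as a game, and showed that $O(mn)$ of them turn $m$ subsets of an $n$-element set into a chain. We do not use their theorem, but count pivots directly. Inserting one entry to prepare pivots along $4$-cycles is a device from the $2$-way case (see the sketch of Hurkens' proof in~\cite{DK}). The order of our moves recalls two sorting algorithms: we exchange the outermost misplaced items, as Hoare does (see~\cite{Hoare}), and we work through decreasing gaps, as Shell does (see~\cite{Shell}).

Section~\ref{section:pivots} describes the move, and Section~\ref{section:diameter} proves Theorem~\ref{theorem:quadratic}. Section~\ref{section:log} proves Theorem~\ref{theorem:log} and extends both bounds to tables with any number of indices.

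\section{Pivots and inversions}\label{section:pivots}

We first recall some textbook linear programming (see, e.g.,~\cite{Schrijver}). A \emph{cell} is a triple $\alpha=(i,j,k)\in[p]\times[q]\times[s]$. Its constraint vector $a_\alpha=(e_i,e_j,e_k)\in\R^{p+q+s}$ is made of three unit vectors, and $P=\{x\geq 0\mid \sum_\alpha x_\alpha a_\alpha=(u,v,w)\}$. The vectors $a_\alpha$ span a space of dimension $r$. A \emph{basis} is a set of $r$ cells whose vectors are linearly independent. It is \emph{feasible} if it contains the support of a point of $P$. That point is then unique and is a vertex, and every vertex comes from at least one feasible basis.

\begin{lemma}[Ratio test]\label{lemma:ratio}
Let $B$ be a feasible basis with vertex $x$, let $\alpha\notin B$ be a cell, and write $a_\alpha=\sum_{\beta\in B}\lambda_\beta a_\beta$. Then there is a $\beta\in B$ with $\lambda_\beta>0$ such that $(B\setminus\{\beta\})\cup\{\alpha\}$ is a feasible basis whose vertex is equal or adjacent to $x$.
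\end{lemma}

\begin{proof}
Adding up the first $p$ coordinates gives $\sum\lambda_\beta=1$, so some $\lambda_\beta$ is positive. Among these, choose $\beta$ to minimize $\theta=x_\beta/\lambda_\beta$. The face of $P$ supported on $B\cup\{\alpha\}$ is the segment, possibly a single point, from $x$ to $x+\theta(e_\alpha-\lambda)$. The latter endpoint vanishes at $\beta$.
\end{proof}

We call this exchange a \emph{pivot} that \emph{brings in} $\alpha$. Thus $m$ pivots traverse at most $m$ edges of $P$.

To \emph{flatten} the table is to write it as a matrix: one of the three indices numbers the rows from top to bottom, and the other two, in lexicographic order, number the columns from left to right. Fix a flattening, and let $[t,z]$ be the cell in row $t$ and column $z$.

\begin{definition}
An \emph{inversion} of a basis is a pair $(\beta,\gamma)$ of its cells with $\beta$ strictly above and strictly to the right of $\gamma$. That is, $\beta=[t,z]$ and $\gamma=[t',z']$ with $t<t'$ and $z>z'$. The \emph{height} of the inversion is $t'-t$.
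\end{definition}

An inversion spans a rectangle whose other two corners are $\beta'=[t',z]$ and $\gamma'=[t,z']$:
\[
\begin{matrix}
\gamma' & \cdots & \beta\\
\vdots & & \vdots\\
\gamma & \cdots & \beta'
\end{matrix}
\]
Since $a_{[t,z]}$ is a vector depending only on $t$ plus a vector depending only on $z$, we have
\begin{equation}\label{equation:rectangle}
a_\beta+a_\gamma=a_{\beta'}+a_{\gamma'} .
\end{equation}
In particular, no basis contains all four corners. To \emph{uncross} an inversion $(\beta,\gamma)$ of a feasible basis, we do the following: as long as both $\beta$ and $\gamma$ are in the basis, bring in a missing corner.

\begin{lemma}\label{lemma:uncross}
Uncrossing $(\beta,\gamma)$ removes $\beta$ or $\gamma$ within two pivots. It never removes $\beta'$ or $\gamma'$.
\end{lemma}

\begin{proof}
Suppose that just one corner is missing, say $\gamma'$. By~\eqref{equation:rectangle}, its expansion in the basis is $a_{\gamma'}=a_\beta+a_\gamma-a_{\beta'}$, so by Lemma~\ref{lemma:ratio} the pivot removes $\beta$ or $\gamma$. If both $\beta'$ and $\gamma'$ are missing, then the first pivot either removes one of $\beta$ and $\gamma$ or leaves just one corner missing.
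\end{proof}

\begin{example}
Let $u=(5,8)$, $v=(6,7)$, and $w=(9,4)$. Flatten with rows $j=1,2$ and columns $(i,k)=(1,1),(1,2),(2,1),(2,2)$. Uncrossing the two bold entries gives the path
\[
\begin{bmatrix}0&1&\mathbf{5}&0\\ \mathbf{4}&0&0&3\end{bmatrix}
\longrightarrow
\begin{bmatrix}2&0&\mathbf{4}&0\\ \mathbf{3}&0&0&4\end{bmatrix}
\longrightarrow
\begin{bmatrix}5&0&\mathbf{1}&0\\ \mathbf{0}&0&3&4\end{bmatrix}.
\]
The first pivot removes a cell outside the rectangle. This does no harm, because removing a cell cannot create an inversion.
\end{example}

\section{The diameter of $3$-way axial transportation polytopes}\label{section:diameter}

We begin by identifying the vertex at which all of our paths end. A set of tuples is a \emph{chain} if any two of its members are comparable in the coordinate-wise order. The following fact is classical (compare~\cite{Frechet} and~\cite{DKOS}).

\begin{lemma}\label{lemma:chain}
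At most one point of $P$ is supported on a chain.
\end{lemma}

\begin{proof}
Let $x$ be such a point and fix $(i,j,k)$. Each of the conditions $\alpha_1\leq i$, $\alpha_2\leq j$, and $\alpha_3\leq k$ selects an initial segment of the chain. The intersection of the three segments is the shortest of them, so
\[
\sum_{\alpha\leq(i,j,k)}x_\alpha=\min\{u_1+\dots+u_i,\ v_1+\dots+v_j,\ w_1+\dots+w_k\}.
\]
These partial sums determine $x$, by induction on $i+j+k$.
\end{proof}

The next lemma does the sorting. It holds for any flattening.

\begin{lemma}\label{lemma:sort}
Let $h\geq1$, and let $B$ be a feasible basis whose inversions all have height at most $h$. Then at most $r$ pivots lead to a feasible basis whose inversions all have height less than $h$. The new basis meets only columns that $B$ meets.
\end{lemma}

\begin{proof}
Treat the pairs of rows $t$ and $t+h$ one after another. As long as there is an inversion between these two rows, uncross $(\beta,\gamma)$, where $\beta$ is the rightmost basis cell in row $t$ and $\gamma$ is the leftmost basis cell in row $t+h$. Uncrossing never uses a new column.

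Call an inversion \emph{tall} if its height is at least $h$. We claim that no pivot creates a tall inversion. By induction, all heights are at most $h$ just before the pivot. Suppose that $\gamma'$ is brought in (for $\beta'$, rotate the matrix by a half-turn).
\begin{itemize}
\item If $(\delta,\gamma')$ is a tall inversion, then $(\delta,\gamma)$ was an inversion of height greater than $h$.
\item If $(\gamma',\delta)$ is a tall inversion, then $\delta$ is to the left of $\gamma$. By the choice of $\gamma$, it lies strictly below row $t+h$. So $(\beta,\delta)$ was an inversion of height greater than $h$.
\end{itemize}
Both are impossible, which proves the claim. Each uncrossing destroys a tall inversion, so the process ends, and none is left when it does.

To count the pivots, charge each one to $\beta$ if it brings in $\beta'$, and to $\gamma$ if it brings in $\gamma'$. By the claim, we only uncross tall inversions of the original basis $B$. It therefore suffices to show that none of the $r$ cells of $B$ is charged twice.

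No cell serves both as a $\beta$ and as a $\gamma$, since tall inversions $(\delta,\alpha)$ and $(\alpha,\epsilon)$ of $B$ would give an inversion $(\delta,\epsilon)$ of height $2h$. Once a cell is chosen as $\beta$, it is chosen in every uncrossing until it leaves the basis or its pair of rows is finished, because the cells entering row $t$ lie to its left. It is never chosen after that. Throughout this period $\beta'$ is one fixed cell, which by Lemma~\ref{lemma:uncross} is never removed. So $\beta'$ is brought in at most once. The same reasoning applies to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:quadratic}]
Start from a feasible basis of any vertex, and flatten with rows $j$ and columns $(i,k)$. Applying Lemma~\ref{lemma:sort} for $h=q-1,\dots,1$ removes all inversions in at most $r(q-1)$ pivots. Now no two cells of the basis have $j<j'$ and $i>i'$. In other words, the pairs $(i,j)$ occurring in the basis form a chain.

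Next flatten with rows $k$ and columns $(i,j)$, and remove all inversions in the same way, in at most $r(s-1)$ pivots. No new column is used, so the pairs $(i,j)$ still form a chain. On a chain the lexicographic and coordinate-wise orders agree. Hence, for two cells of the basis, $k<k'$ implies $(i,j)\leq(i',j')$, and so the basis is itself a chain.

By Lemma~\ref{lemma:chain}, the vertex we have reached does not depend on where we started. Every vertex is within distance $r(q+s-2)$ of it, so the diameter is at most $2r(q+s-2)$. If $p\geq2$, then
\[
2r(q+s-2)=2r(r-p)\leq 2r(r-2)<2(r-1)^2=2(p+q+s-3)^2 .
\]
If $p=1$, then $q=s=1$ and both bounds are zero.
\end{proof}

\section{A near-linear bound and multi-way tables}\label{section:log}

The sorting lemma lowers the largest height by one. For twice the price we can halve it.

\begin{lemma}\label{lemma:halve}
Let $h\geq1$, and let $B$ be a feasible basis whose inversions all have height less than $2h$. Then at most $2r$ pivots lead to a feasible basis whose inversions all have height less than $h$. The new basis meets only columns that $B$ meets.
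\end{lemma}

\begin{proof}
Again call an inversion tall if its height is at least $h$. Repeatedly uncross a widest tall inversion $(\beta,\gamma)$, that is, one whose columns are farthest apart. Bringing in $\gamma'$ creates no tall inversion: if $(\delta,\gamma')$ were one, then $(\delta,\gamma)$ had height at least $2h$, and if $(\gamma',\delta)$ were one, then $(\beta,\delta)$ was tall and wider than $(\beta,\gamma)$. The case of $\beta'$ is symmetric. So all heights stay below $2h$, and each uncrossing lowers the number of cells that lie in tall inversions. There are thus at most $r$ uncrossings, each of at most two pivots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:log}]
In a flattening with $m$ rows, all heights are less than $2^\ell$, where $\ell=\lceil\log_2m\rceil$. Applying Lemma~\ref{lemma:halve} for $h=2^{\ell-1},\dots,2,1$ removes all inversions in at most $2r\ell$ pivots. Use this in the proof of Theorem~\ref{theorem:quadratic}, first with $m=q$ and then with $m=s$.
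\end{proof}

\begin{remark}
The lemmas and their proofs are unchanged for an axial transportation polytope of size $p_1\times\dots\times p_\omega$, where now $r=p_1+\dots+p_\omega-\omega+1$. For $m=2,\dots,\omega$ in turn, let the $m$th index number the rows, order the other indices lexicographically, and remove all inversions. If the projection of the basis to the first $m-1$ indices is a chain before this stage, then its projection to the first $m$ indices is a chain afterwards, exactly as in the proof of Theorem~\ref{theorem:quadratic}. The diameter is therefore at most
\[
2r\sum_{m=2}^{\omega}\min\bigl\{p_m-1,\ 2\lceil\log_2p_m\rceil\bigr\}.
\]
\end{remark}

\end{document}
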